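\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rem}[Def]{Remark}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\Pf}{\noindent{\bf Proof}: }
\newcommand{\Part}[1]{\medskip\noindent{\bf Part #1}: }
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The curvature of a 2-holonomy and the reconstruction of Abelian gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mackaay and Picken that $U(1)$-gerbes
with connections are classified by their holonomies on a 1-connected manifold,
and by their parallel transports on any connected manifold. The main step is
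to show that a smooth homomorphism from the thin second homotopy group to
$U(1)$ has a curvature 3-form. A folding argument shows that its first
variation is local, and a partition of unity then writes that variation as a
Riemann sum. The 1-connected case follows at once from the Hurewicz theorem.
The general case follows by applying the same step to the universal cover.
\end{abstract}

\section{Introduction}\label{Int}

In~\cite{MP02} Mackaay and Picken showed that an Abelian gerbe with connection
can be recovered from its holonomy, and they determined which functions occur
as holonomies. The purpose of this paper is to give a simpler proof of their
result.

The subject goes back to Barrett~\cite{Ba91}. In the version due to Caetano
and Picken~\cite{CP94}, his theorem identifies $U(1)$-bundles with connections
on $M$ with smooth homomorphisms $\pi_1^1(M)\to U(1)$, where $\pi_1^1(M)$ is
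the group of loops modulo homotopies of rank at most 1. One dimension higher
there is the group $\pi_2^2(M)$ of 2-loops modulo homotopies of rank at most
2~\cite{CP98}. Thm.~8.1 of~\cite{MP02} says that, for 1-connected $M$, smooth
homomorphisms $h\colon\pi_2^2(M)\to U(1)$ correspond bijectively to
equivalence classes of gerbes with connections. Thm.~6.10 of the same paper
treats all connected $M$, with a parallel transport functor in place of $h$.
We prove both statements.

The original proof builds the gerbe piece by piece. Barrett's theorem, applied
to double cones, gives the transition bundles, and further families of 2-loops
give the cocycle and the local 2-forms. The relations among these data, and
the fact that the construction inverts holonomy, are then checked by a series
of thin homotopies. We extract only one thing from $h$, namely a 3-form $G$
such that $h$ changes by $\exp i\int G$ along any homotopy. After dividing by
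a gerbe with curvature $G$, what is left of $h$ is a character of
$\pi_2(M)=H_2(M)$, that is, a flat gerbe.

The whole difficulty is thus to find $G$. One would like to cut a homotopy
into small pieces, but the pieces are not 2-loops, and closing them up and
reassembling them is laborious. So we leave the surface intact and cut up its
\emph{variation} with a partition of unity. The contributions add by the chain
rule. The group law is needed only once, to show that each contribution
depends only on the part of the surface that moves.

Let us say what we owe to earlier work. The device of rescaling the
coordinates of $M$ separately, in Lem.~\ref{Barrett}, is Barrett's, and it is
applied to 2-loops in~\cite[Lem.~7.2]{MP02}. Freed~\cite[Prop.~B.1]{Fr95}
obtained 1-forms from additive functions of paths, and Schreiber and
Waldorf~\cite{SW11} obtained 2-forms from smooth 2-functors. Closest to our
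strategy is the thesis of Scalbi~\cite{Sc24}. He works with holonomies on
singular cycles and a different notion of thinness, and he also finds a
curvature first, by adapting~\cite{SW11} and using simplicial Riemann sums.
Bunke, Turner and Willerton~\cite{BTW04} take the existence of a curvature as
an axiom, and Gajer~\cite{Gaj99} approaches higher holonomy through iterated
geometric loop groups. In the last section the passage from a gerbe to a
bundle on loops is that of Gaw\c{e}dzki~\cite{Gaw88} and
Brylinski~\cite{Bry93}. The passage back follows Murray's tautological
gerbe~\cite[Sect.~10]{Mu96} and Waldorf's regression~\cite{Wa16}; knowing $G$
in advance reduces the construction of its 2-forms to one formula. Our own
contribution is the argument of Sects.~\ref{Loc} and~\ref{Curv} and the
shortcuts it allows. No reconstruction theorem is assumed, not even Barrett's.

The remaining sections are as follows.
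\begin{description}
\item{\ref{Gerbes})} {\bf Gerbes with connections}. Notation, and the two
classical facts about gerbes that we quote.
\item{\ref{Hol})} {\bf Thin homotopy and gerbe-holonomy}. The definitions,
and the easy direction of the correspondence.
\item{\ref{Loc})} {\bf Locality}. The effect on $h$ of changing a 2-loop
inside a square does not depend on what lies outside.
\item{\ref{Curv})} {\bf Barrett's lemma and the curvature}. The construction
of $G$.
\item{\ref{One})} {\bf The 1-connected case}. The main theorem.
\item{\ref{PT})} {\bf Parallel transport in gerbes}. The general case. The
earlier sections do not depend on this one.
\end{description}

\section{Gerbes with connections}\label{Gerbes}

Everything in this section is standard~\cite{Bry93,Ch98,Hi99}. Let $M$ be a
connected smooth manifold with base point $*$, and let $I=[0,1]$. A
\emph{line-bundle} always has structure group $U(1)$ and carries a connection,
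which isomorphisms preserve. Its curvature $K(N)$ is normalized so that the
holonomy around a disc is $\exp i\int K(N)$. Fix a good cover of $M$ by
coordinate balls $U_i$, with $U_0$ centred at $*$.

A \emph{gerbe with connection} $\G$ consists of line-bundles $\Lambda_{ij}$ on
$U_i\cap U_j$, associative products
$\Lambda_{ij}\otimes\Lambda_{jk}\cong\Lambda_{ik}$, and 2-forms $F_i$ on $U_i$
with $K(\Lambda_{ij})=F_j-F_i$. Its \emph{curvature} is the 3-form $G=dF_i$.
An \emph{equivalence} from $\G$ to $\G'$ consists of line-bundles $E_i$ on
$U_i$ with $K(E_i)=F_i-F_i'$, and isomorphisms
$\Lambda'_{ij}\otimes E_j\cong E_i\otimes\Lambda_{ij}$ compatible with the
products. The equivalence classes form a group under tensor product.

An \emph{object} $T$ over a smooth map $f\colon X\to M$ consists of
line-bundles $T_i$ on $f^{-1}(U_i)$ and isomorphisms
$T_i\otimes f^*\Lambda_{ij}\cong T_j$ compatible with the products. Its
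\emph{error form}
$$\epsilon_T=f^*F_i-K(T_i)$$
is a global 2-form on $X$, with $d\epsilon_T=f^*G$. Objects exist if
$H^3(X;\Z)=0$. Any other object is of the form $T\otimes N$ for a line-bundle
$N$ on $X$, and $\epsilon_{T\otimes N}=\epsilon_T-K(N)$. An equivalence turns
$T$ into the object $T_i\otimes f^*E_i^{-1}$, which has the same error form.
Hence, for a closed oriented surface $X$, the \emph{holonomy}
$\exp i\int_X\epsilon_T$ depends only on $f$ and the class of $\G$.

We quote two facts, which follow from the Poincar\'e lemma and the
\v{C}ech--de Rham complex~\cite[Sect.~1.5 and Ch.~5]{Bry93}; see also
\cite[Sect.~2]{BTW04}.
\begin{description}
\item{(G1)} Every closed 3-form with periods in $2\pi\Z$ is the curvature of a
gerbe with connection.
\item{(G2)} The classes with zero curvature form the group
$\Hom(H_2(M;\Z),U(1))$. The holonomy of such a class over a closed oriented
surface is its value on the homology class of that surface.
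\end{description}

\section{Thin homotopy and gerbe-holonomy}\label{Hol}

A \emph{2-loop} is a smooth map $s\colon I^2\to M$ equal to $*$ near
$\partial I^2$. A \emph{homotopy} of 2-loops is a smooth map
$H(r,t)=H_r(t)$ on $I\times I^2$ which equals $*$ near $I\times\partial I^2$
and is independent of $r$ near $r=0$ and $r=1$. It is \emph{thin} if its
differential has rank at most 2 everywhere. The thin homotopy classes form the
group $\pi_2^2(M)$, with juxtaposition in the first coordinate as product and
reflection as inverse.

Fix a smooth $\beta\colon I\to I$ equal to 0 near 0 and to 1 near 1.
Reparametrizing by $\beta$ makes any smooth one-parameter family stationary
near its ends, and we do this without comment. Replacing $s$ by
$s\circ(\beta\times\beta)$ does not change its thin class, so we may also
assume that all members of a smooth family equal $*$ on a common neighbourhood
of $\partial I^2$.

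\begin{Def}
A {\rm 2-holonomy} is a homomorphism $h\colon\pi_2^2(M)\to U(1)$ such that
$v\mapsto h(s_v)$ is smooth for every smooth finite-dimensional family of
2-loops $s_v$. A 3-form $G$ on $M$ is a {\rm curvature} of $h$ if, for every
homotopy $H$,
\begin{equation}\label{curv}
h(H_1)=h(H_0)\,\exp i\int_{I\times I^2}H^*G .
\end{equation}
\end{Def}

\begin{Lem}\label{easy}
The holonomy of a gerbe with connection, evaluated on 2-loops regarded as maps
$S^2\to M$, is a 2-holonomy. The curvature of the gerbe is a curvature of it.
\end{Lem}
\Pf Stokes' theorem, applied to the error form of an object over
$I\times S^2$, gives (\ref{curv}). This implies thin invariance. Applied to
straight segments in the parameter space, it also implies smoothness. Near
$\partial I^2$ any object over $s$ differs from the pull-back of a fixed
object over the point $*$ by a line-bundle, which extends from a smaller
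neighbourhood to $S^2$. So we can choose objects which equal this pull-back
near $\partial I^2$. Such objects can be juxtaposed, and the integrals of
their error forms add.\qed

It is convenient to extend 2-loops to $\R^2$ by the value $*$, and to call any
smooth $s\colon\R^2\to M$ that equals $*$ outside a compact set a 2-loop. We
put $h(s)=h(s\circ\alpha)$, where $\alpha$ is an orientation-preserving affine
map such that $s\circ\alpha$ is supported inside $I^2$. Any two such $\alpha$
are joined by a path of such maps, and the resulting homotopy is thin because
it factors through the plane. So $h(s)$ is well defined, and
\emph{$h$ is invariant under orientation-preserving affine changes of
variable}.

\section{Locality}\label{Loc}

In this section and the next, $M$ is 1-connected and $h$ is a 2-holonomy. Let
$D=[-1,1]^2$. If $s$ is a 2-loop and $f\colon D\to M$ is a smooth map which
agrees with $s$ near $\partial D$, we write $s[f]$ for the 2-loop equal to $f$
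on $D$ and to $s$ elsewhere.

\begin{Lem}\label{local}
If the 2-loops $s$ and $s'$ agree near $D$, then
$$h(s[f])/h(s)=h(s'[f])/h(s').$$
\end{Lem}
\Pf Suppose first that $s$ and $s'$ agree on an open half-plane containing
$D$. After an affine change of variable this half-plane is $\{t_1<1\}$, and
$D$ is moved into $\{t_1<0\}$. Choose $N>1$ such that $s=s'=*$ for
$t_1\ge N-1$. Consider the smooth functions $\rho\colon\R\to\R$ with
$\rho(x)=N-|x|$ for $|x|\ge N$ and $\rho(x)\ge0$ for $|x|\le N$. Each of them
defines a folded 2-loop
$$
s_\rho(t_1,t_2)=
\begin{cases}
s[f](\rho(t_1),t_2), & t_1\le0,\\
s(\rho(t_1),t_2), & t_1\ge0.
\end{cases}
$$
It is smooth because the two formulas agree for $|t_1|\le N$. The functions
$\rho$ form a convex set, and linear interpolation gives homotopies which
locally factor through the plane. So $h(s_\rho)$ does not depend on $\rho$.
If $\rho(x)=N-|x|$ for $|x|\ge1$ and $\rho\ge N-1$ on $[-1,1]$, then $s_\rho$
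is $s[f]$ followed by the mirror image of $s$, so that
$h(s_\rho)=h(s[f])/h(s)$. If instead $\rho<1$ everywhere, then
$s_\rho=s'_\rho$. This proves the first case.

Suppose next that $s$ and $s'$ agree near the vertical strip through $D$. The
2-loop which equals $s$ to the left of the strip and $s'$ elsewhere agrees
with each of $s$ and $s'$ on an open half-plane containing $D$, so the first
case applies twice. The same holds for the horizontal strip.

In general it is now enough to find a 2-loop $s''$ which agrees with $s$ near
the vertical strip and with $s'$ near the horizontal one. Let $D'$ be a
slightly larger square on which $s=s'$, and let $Q$ be a square containing
$D'$ and both supports in its interior. Define $s''$ to be $s$ on the vertical
strip through $D'$, $s'$ on the horizontal strip through $D'$, and $*$ on the
boundary and exterior of $Q$. Only the four corner rectangles of $Q$ remain,
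and $s''$ extends continuously over them because $M$ is simply-connected. By
Whitney's approximation theorem~\cite[Thm.~6.26]{Lee13} we can make $s''$
smooth without changing it near the strips through $D$ or far from $Q$.\qed

\section{Barrett's lemma and the curvature}\label{Curv}

Fix a smooth function $\eta\colon\R^2\to[0,1]$, supported in the interior of
$D$, with
$$\sum_{k\in\Z^2}\eta(t-k)=1 .$$
In particular $\int\eta=1$. Given a smooth map $F\colon[-2,2]^3\to M$, choose
a 2-loop $s$ which agrees with $t\mapsto F(0,t)$ near $D$. One exists because
$D$ is contractible and $M$ is connected. Push $s$ in the remaining direction
of $F$, and record the response of $h$:
\begin{equation}\label{omega}
\omega(F)=-i\,\frac{d}{d\delta}\Big|_{\delta=0}\log h(s[f_\delta]),
\qquad f_\delta(t)=F(\delta\eta(t),t).
\end{equation}
By Lem.~\ref{local} this does not depend on $s$. We need two properties of
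$\omega$.
\begin{description}
\item{(a)} \emph{If $F$ has rank at most 2 everywhere, then $\omega(F)=0$.}
Indeed, $\delta\mapsto s[f_\delta]$ is then a thin homotopy.
\item{(b)} \emph{If $F_v$ is a smooth family with values in a chart
$\R^m\subseteq M$, then $\omega(F_v)$ is smooth in $v$.} Indeed, we can choose
$s$ smoothly in $v$. Take a 2-loop equal to $0\in\R^m$ on $[-2,2]^2$ and
replace it there by $\chi(t)F_v(0,t)$, where $\chi$ is a cut-off function
supported in $(-2,2)^2$ and equal to 1 near $D$.
\end{description}

For a smooth map $H\colon\R^3\to M$ write $H_{p,\ve}(w)=H(p+\ve w)$, and let
$e_0,e_1,e_2$ be the standard basis of $\R^3$.

\begin{Lem}\label{Barrett}
There is a 3-form $G$ on $M$ such that, for every smooth $H\colon\R^3\to M$,
\begin{equation}\label{asym}
\omega(H_{p,\ve})=\ve^3\,(H^*G)_p(e_0,e_1,e_2)+O(\ve^4),
\end{equation}
uniformly for $p$ in compact sets.
\end{Lem}
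\Pf Work in a chart $\R^m$, and begin with affine maps $x+A$, where $A$ is an
$m\times3$ matrix. The function $\omega(x+A)$ is smooth by (b). By (a) it
vanishes when the columns of $A$ are linearly dependent, in particular when
one of them is zero. So every monomial of its Taylor series at $A=0$ contains
an entry from each column. Therefore
$$G_x(Ae_0,Ae_1,Ae_2)=\lim_{\lambda\to0}\lambda^{-3}\omega(x+\lambda A)$$
exists, is smooth in $x$, and is trilinear in the columns. It vanishes when
they are dependent, so it is a 3-form on the chart.

Now let $p$ vary near a point which $H$ maps into the chart, and put $x=H(p)$.
For small $\ve$ we have $H_{p,\ve}=x+\ve\tau$, where
$\tau(w)=\int_0^1dH_{p+u\ve w}(w)\,du$ is smooth in $(p,\ve,w)$ and equals
$dH_p(w)$ at $\ve=0$. Rescale the components of $\tau$ separately. The
function
$$\omega\big(x+(\lambda_1\tau^1,\ldots,\lambda_m\tau^m)\big)$$
is smooth in $(p,\ve,\lambda_1,\ldots,\lambda_m)$ by (b), and by (a) it
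vanishes when at most two of the $\lambda_j$ are non-zero. So its Taylor
series in the $\lambda_j$ has no terms of degree less than 3. Setting all
$\lambda_j$ equal to $\lambda$ we get
$\omega(x+\lambda\tau)=\lambda^3c(p,\ve,\lambda)$ with $c$ smooth. Hence
$$\omega(H_{p,\ve})=\ve^3c(p,\ve,\ve)=\ve^3c(p,0,0)+O(\ve^4)$$
locally uniformly in $p$, and $c(p,0,0)=(H^*G)_p(e_0,e_1,e_2)$ by the
definition of $G$. The left-hand side of (\ref{asym}) does not refer to a
chart, so the forms obtained in different charts agree.\qed

\begin{Thm}\label{key}
Every 2-holonomy on a 1-connected manifold has a unique curvature $G$. It is
closed, and its integral over any smooth map $S^3\to M$ lies in $2\pi\Z$.
\end{Thm}
\Pf Let $G$ be as in Lem.~\ref{Barrett}. Let $H$ be a homotopy of 2-loops,
extended to $\R\times\R^2$ in the obvious way, and fix $r$ and $\ve>0$. For
each of the $O(\ve^{-2})$ points $k\in\Z^2$ such that $\ve(k+D)$ meets $I^2$,
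introduce a parameter $\delta_k$, and consider the smooth family of 2-loops
$$t\longmapsto H\Big(r+\ve\sum_k\delta_k\,\eta(t/\ve-k),\;t\Big).$$
When all $\delta_k$ equal $\delta$, this is $H_{r+\ve\delta}$. When only one
$\delta_k$ is non-zero, the substitution $t=\ve(k+u)$ turns it into the family
in (\ref{omega}) for $F=H_{(r,\ve k),\ve}$. The chain rule and (\ref{asym})
therefore give
$$
-i\frac{d}{dr}\log h(H_r)=\frac1\ve\sum_k\omega\big(H_{(r,\ve k),\ve}\big)
=\sum_k\ve^2\,(H^*G)_{(r,\ve k)}(e_0,e_1,e_2)+O(\ve).
$$
The last sum is a Riemann sum. Letting $\ve\to0$ and then integrating over
$r$, we obtain (\ref{curv}).

If $G'$ is any curvature of $h$, then (\ref{curv}) and (\ref{omega}) give
$$\omega(F)=\int_D\eta(t)\,(F^*G')_{(0,t)}(e_0,e_1,e_2)\,dt .$$
Since $\int\eta=1$, comparison with (\ref{asym}) shows that $G'=G$.

Given a smooth $f\colon S^3\to M$, precompose it with a smooth map
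$I^3\to S^3$ of degree one which is constant near the boundary, and join the
constant value to $*$ by a path running through a collar. This gives a
homotopy from the constant 2-loop to itself over which $G$ has integral
$\int f^*G$. So $\int f^*G\in2\pi\Z$ by (\ref{curv}). By Stokes' theorem the
integral of $dG$ over any 4-ball then lies in $2\pi\Z$. It tends continuously
to zero as the ball shrinks, so it is zero, and $dG=0$.\qed

\section{The 1-connected case}\label{One}

For 1-connected $M$ the Hurewicz map $\pi_2(M)\to H_2(M;\Z)$ is an
isomorphism, and $\pi_3(M)\to H_3(M;\Z)$ is onto~\cite[Sect.~4.2]{Hat02}. To
recall the reason for the latter, triangulate $M$. The 2-skeleton $M^2$ is
simply-connected, so $\pi_2(M^2)$ injects into the 2-chains. A 3-cycle, viewed
in $\pi_3(M^3,M^2)$, thus has zero boundary in $\pi_2(M^2)$ and comes from
$\pi_3(M^3)$.

\begin{Thm}[Mackaay--Picken]\label{main}
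Let $M$ be 1-connected. Holonomy is a bijection from the equivalence classes
of gerbes with connections on $M$ to the 2-holonomies $\pi_2^2(M)\to U(1)$.
\end{Thm}
\Pf The map is defined by Lem.~\ref{easy}, and it is a group homomorphism.

Suppose that $\G$ has trivial holonomy on 2-loops. Its curvature vanishes, by
the uniqueness in Thm.~\ref{key}. By (G2), $\G$ is then a character of
$H_2(M;\Z)$ which is trivial on spheres. So $\G$ is trivial.

Now let $h$ be a 2-holonomy, with curvature $G$. By Thm.~\ref{key}, $G$ is
closed, and its periods lie in $2\pi\Z$ because every class in $H_3(M;\Z)$ is
represented by a sphere. By (G1) it is the curvature of some $\G_1$, with
holonomy $h_1$, say. By (\ref{curv}) the quotient $h/h_1$ is invariant under
all homotopies, so it is a character of $\pi_2(M)=H_2(M;\Z)$. By (G2) it is
the holonomy of a flat gerbe $\G_2$. Then $\G_1\otimes\G_2$ has holonomy
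$h$.\qed

\begin{Rem}{\rm
The same proof gives the generalization suggested in~\cite[Rem.~8.3]{MP02}.
For $n\ge2$ and $(n-1)$-connected $M$, holonomy identifies the Deligne group
$H^n(M;\underline{U(1)}\to\Omega^1\to\cdots\to\Omega^n)$ with the group of
smooth homomorphisms $\pi_n^n(M)\to U(1)$. The Hurewicz statements, (G1) and
(G2) hold in every such degree, and in Sect.~\ref{Curv} one replaces the
dimensions 2 and 3 by $n$ and $n+1$. The only step which changes is the last
one in Lem.~\ref{local}. Let $V_1,\ldots,V_n$ be the coordinate slabs through
the cube $D$, and put $s_0=s$ and $s_n=s'$. For $0<j<n$ choose an $n$-loop
$s_j$ equal to $s_{j-1}$ near $V_j$ and to $s'$ near
$V_{j+1}\cap\cdots\cap V_n$. These conditions are compatible by induction, and
they can be met because only cells of dimension at most $n$ have to be filled.
Then $s_{j-1}$ and $s_j$ agree near the slab $V_j$ for each $j$, and the
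second case of the lemma applies $n$ times.}
\end{Rem}

\section{Parallel transport in gerbes}\label{PT}

From now on $M$ is only connected. Paths and their homotopies are stationary
near their ends, locally uniformly in families. As before, this can be
arranged with $\beta$ without changing any thin class. We write $\star$ for
concatenation of paths. A homotopy $S\colon\gamma\to\mu$ of based loops is
written $S(t,r)$, with $t$ the loop parameter. Homotopies can be composed in
$r$, written $S\cdot S'$ with inverse $S^{-1}$, and in $t$, written
$S\star S'$. The stationary homotopy is $1_\gamma$.

\begin{Def}\label{transport}
A {\rm transport} on $M$ is a pair $(L,P)$. Here $L$ is a central extension of
$\pi_1^1(M)$ by $U(1)$ which is smooth: over each smooth family of loops
$\Gamma$ its fibres form a smooth $U(1)$-bundle $\Gamma^*L$, compatibly with
smooth changes of parameter, and its product is smooth. To each homotopy
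$S\colon\gamma\to\mu$, $P$ assigns a $U(1)$-map $P(S)\colon L_\gamma\to L_\mu$,
depending smoothly on $S$ in families, such that
\begin{description}
\item{\rm(T1)} $P(S\cdot S')=P(S')\circ P(S)$ and
$P(S\star S')(ab)=P(S)(a)\,P(S')(b)$;
\item{\rm(T2)} $P(S)$ is the identity if $S$ has rank at most 1, and
$P(S_0)=P(S_1)$ if $S_0$ and $S_1$ are homotopic relative to the boundary by a
map of rank at most 2.
\end{description}
An {\rm isomorphism} of transports is a smooth isomorphism of central
extensions which intertwines the maps $P(S)$.
\end{Def}

This spells out the notion used in~\cite[Sect.~6]{MP02}. There $L$ is called a
multiplicative line-bundle, and the $U(1)$-maps between its fibres form the
Lie 2-group $L\times L/U(1)$. The conditions on $P$ say that it is a smooth
functor of Lie 2-groups $C_2^2(M,*)\to L\times L/U(1)$ over the identity of
$\pi_1^1(M)$.

\begin{Thm}[Mackaay--Picken]\label{general}
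Every gerbe with connection on $M$ defines a transport. This gives a bijection
from equivalence classes of gerbes with connections to isomorphism classes of
transports. The underlying gerbe is determined by $L$ alone.
\end{Thm}
\Pf For a form $\xi$ on $V\times I$ we write
$\int_I\xi=\int_0^1\iota_{\partial_t}\xi\,dt$, so that
\begin{equation}\label{Cartan}
d\int_I\xi+\int_Id\xi=\xi|_{V\times1}-\xi|_{V\times0}.
\end{equation}
We first recall the transport of a gerbe. Then we find the curvature of an
arbitrary transport, write down a gerbe, and check that the two constructions
are inverse to each other.

\Part{1} Let $\G$ be a gerbe with connection. Let $f\colon V\times I\to M$ be
a family of paths from $U_i$ to $U_j$, with $V$ a ball, and let $T$ be an
object over $f$. Define a line-bundle on $V$ by
$$L^{ij}_f=\Hom\big(T_i|_{V\times0},\,T_j|_{V\times1}\big),$$
with the 1-form $\int_I\epsilon_T$ added to its connection. If $T$ is replaced
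by $T\otimes N$, parallel transport along $I$ trivializes the new factor
$\Hom(N|_{V\times0},N|_{V\times1})$. By (\ref{Cartan}) its connection form is
then $\int_IK(N)$, which cancels the change in $\int_I\epsilon_T$. So
$L^{ij}_f$ is independent of $T$, and is defined for any $V$ by gluing. Again
by (\ref{Cartan}),
\begin{equation}\label{KL}
K(L^{ij}_f)=f_1^*F_j-f_0^*F_i-\int_If^*G ,
\end{equation}
where $f_0$ and $f_1$ are the endpoint maps. Composition of maps gives
associative products $L^{ij}_f\otimes L^{jk}_g\cong L^{ik}_{f\star g}$.

For a based loop put $L_\gamma=L^{00}_\gamma$, and let $P(S)$ be parallel
transport along $r\mapsto S(\cdot,r)$. An element of $L_\gamma$ glues the ends
of $T$ to an object over the circle, so this is Brylinski's bundle, as used
in~\cite{MP02}. An equivalence of gerbes induces an isomorphism of these data,
because the factors $E_0(*)$ at the two ends cancel. Smoothness and (T1) are
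clear. By (\ref{KL}), a homotopy $S_a$ relative to the boundary satisfies
\begin{equation}\label{PS}
P(S_1)=P(S_0)\,\exp i\int_{I\times I^2}S^*G ,
\end{equation}
with coordinates ordered $(a,t,r)$. This gives the second half of (T2).

It remains to pass to $\pi_1^1(M)$. Finitely many compact curves and surfaces
mapped into $M$ always lie in an open set $W$ with $H^3(W;\Z)=0$. Indeed, by
general position they miss the codimension-3 skeleton of some triangulation,
and the complement of that skeleton deformation retracts to the dual
2-skeleton. An object $T$ over $W$ gives
\begin{equation}\label{W}
L^{ij}_p=\Hom\big(T_i(p(0)),T_j(p(1))\big)
\end{equation}
for every path $p$ in $W$. In these terms parallel transport along a homotopy
$S$ in $W$ with fixed endpoints is multiplication by
$\exp i\int S^*\epsilon_T$, which is 1 if $S$ has rank at most 1. So all
homotopies of rank at most 1 between two given paths identify their fibres in
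the same way. With these identifications $L$ is a central extension of
$\pi_1^1(M)$, and (T2) holds.

\Part{2} Let $(L,P)$ be any transport. If $S$ goes from a loop to itself, then
$P(S)$ is an element of $U(1)$. In particular $P$ restricts to a 2-holonomy
$h$. As 2-loops and their homotopies lift uniquely to the based universal
cover $\tilde M$, we can regard $h$ as a 2-holonomy there. Let $\tilde G$ be
its curvature, given by Thm.~\ref{key}.

Any $S\colon\gamma\to\gamma$ can be closed up to the 2-loop
$$\hat S=A\cdot(S\star1_{\gamma^{-1}})\cdot A^{-1},$$
where $A$ is a fixed homotopy of rank at most 1 from the constant loop to
$\gamma\star\gamma^{-1}$. By (T1) and (T2), $h(\hat S)=P(S)$. We use this
twice.

First let $H$ be a homotopy of 2-loops, with lift $\tilde H$, and take
$S_a=1_\gamma\star H_a$, so that $h(\hat S_a)=h(H_a)$. The lift of $\hat S_a$
depends on $a$ only in one rectangle. There it is $g\circ\tilde H_a$, where
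$g$ is the deck transformation defined by $\gamma$. Applying (\ref{curv}) to
$\hat S_a$, we see that $g^*\tilde G$ is also a curvature of $h$. By
uniqueness $g^*\tilde G=\tilde G$, so $\tilde G$ descends to a closed 3-form
$G$ on $M$.

Secondly, let $S_a\colon\gamma\to\mu$ be a homotopy relative to the boundary.
Closing up $S_a\cdot S_0^{-1}$ and applying (\ref{curv}), we obtain
(\ref{PS}) for this $G$.

Now let $\Gamma\colon V\times I\to M$ be a family of loops over a ball. The
2-form $-\int_I\Gamma^*G$ is closed by (\ref{Cartan}), so it equals $d\alpha$
for some $\alpha$. For a path $c$ in $V$, equation (\ref{PS}) and Stokes'
theorem show that $P(\Gamma\circ c)\exp(-i\int_c\alpha)$ depends only on the
endpoints of $c$. These maps trivialize $\Gamma^*L$, smoothly, as one sees by
taking $c$ straight. In this trivialization $P(\Gamma\circ c)=\exp
i\int_c\alpha$. So, for every family $\Gamma$, $P$ is the parallel transport
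of a unique connection on $\Gamma^*L$, and
\begin{equation}\label{KG}
K(\Gamma^*L)=-\int_I\Gamma^*G .
\end{equation}
The product of $L$ preserves these connections, by (T1). If $\Gamma$ and
$\Gamma'$ are joined by a smooth family of homotopies of rank at most 1, then
the identity map $\Gamma^*L\to\Gamma'^*L$ is smooth and preserves the
connections too. This follows from (T2), since over a path in $V$ those
homotopies form a map of rank at most 2. We may therefore reparametrize
families of loops and cancel retraced paths freely.

\Part{3} For $x\in U_i$ let $p_i(x)$ be a fixed path from $*$ to the centre of
$U_i$, followed by the ray to $x$. We take $p_0(*)$ to be constant. Define
\begin{equation}\label{reg}
\Lambda'_{ij}=(p_i\star p_j^{-1})^*L,\qquad F'_i=\int_Ip_i^*G .
\end{equation}
The product of $L$ gives associative products
$\Lambda'_{ij}\otimes\Lambda'_{jk}\cong\Lambda'_{ik}$, and
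$K(\Lambda'_{ij})=F'_j-F'_i$ by (\ref{KG}). So this is a gerbe with connection
$\G'$. Its class depends only on the isomorphism class of $(L,P)$, and its
underlying gerbe only on $L$.

\Part{4} We show that the transport of $\G'$ is $(L,P)$. Given a family of
loops $\Gamma\colon V\times I\to M$, let $q(v,t)$ be the initial segment
$u\mapsto\Gamma(v,t\beta(u))$. On $\Gamma^{-1}(U_j)$ put
$$T_j=\big(q\star(p_j\circ\Gamma)^{-1}\big)^*L .$$
The product of $L$ makes $T$ an object for $\G'$ over $\Gamma$. By (\ref{KG})
its error form is $\int_Iq^*G$, the integral being over $u$. Since
$\partial_tq$ and $\partial_uq$ are linearly dependent, this form is killed by
$\iota_{\partial_t}$, and so $\int_I\epsilon_T=0$. Moreover
$T_0|_{V\times0}$ is trivial and $T_0|_{V\times1}=\Gamma^*L$. Hence the bundle
which Part~1 assigns to $\G'$ over $\Gamma$ is $\Gamma^*L$, with its
connection. Over a product $\gamma\star\mu$, the object $T$ is the one for
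$\gamma$ on the first half, and $L_\gamma$ times the one for $\mu$ on the
second half. So $a\in L_\gamma$ and $b\in L_\mu$ act on it by right
multiplication, and their composite is $ab$. Thus the products agree as well.

Conversely, suppose that $(L,P)$ is the transport of $\G$. By (\ref{PS}) and
uniqueness, the form $G$ of Part~2 is the curvature of $\G$. Put
$E_i=L^{0i}_{p_i}$. Then $K(E_i)=F_i-F'_i$ by (\ref{KL}), and the products of
Part~1 give maps
$$\Lambda'_{ij}\otimes E_j=L^{00}_{p_i\star p_j^{-1}}\otimes L^{0j}_{p_j}
\longrightarrow L^{0j}_{p_i}=E_i\otimes\Lambda_{ij}.$$
To examine them near a point $x$, use (\ref{W}) with a set $W$ containing the
paths $p_i(x)$ concerned, and put $a_i=\int_Ip_i^*\epsilon_T$. Then
$\Lambda'_{ij}$ is the trivial bundle, with trivial products and connection
form $a_i-a_j$, and $E_i$ is $\Hom(T_0(*),T_i)$ with $a_i$ added to its
connection. Our maps are the structure maps $T_j\cong T_i\otimes\Lambda_{ij}$
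of the object $T$. They therefore preserve the connections and are compatible
with the products. So the $E_i$ define an equivalence from $\G$ to $\G'$.\qed

\begin{Rem}{\rm
By Thm.~\ref{main}, the 2-holonomies of a connected manifold classify the
gerbes with connections on its universal cover. Part~2 shows that the
multiplicativity of a transport is what makes the curvature descend to $M$.}
\end{Rem}

\end{document}
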